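# A trace proof of the Bondal–Orlov criterion for singular schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández Ruipérez, López Martín and Sancho de Salas extended the Bondal–Orlov criterion for full faithfulness to Cohen–Macaulay schemes. We give a short proof in which the Hilbert scheme, the Kodaira–Spencer map and generic smoothness are replaced by the trace of one matrix. The proof needs simplicity at only one point, and the characteristic matters only through one explicit integer. We also give short proofs of the other principal results of their paper, including the fibrewise criterion for equivalences.

## 1. Introduction

Schemes are separated and of finite type over an algebraically closed field $k$. A *point* is a closed point, and $k(x)$ is its skyscraper sheaf. We write $D(X)$ for the bounded derived category of coherent sheaves and $\operatorname{Hom}^i(F,G)=\operatorname{Hom}(F,G[i])$. Pullbacks, pushforwards, tensor products and $\mathcal Hom$ are derived.

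Let $X$ and $Y$ be proper over a scheme $S$, and let $p,q$ be the projections of $X\times_SY$ to $X,Y$. Call $K\in D(X\times_SY)$ *admissible* if $K\otimes p^*F$ and $K\otimes q^*G$ are bounded for all $F\in D(X)$ and $G\in D(Y)$. This is what [HLS09] calls "of finite homological dimension over both $X$ and $Y$". An admissible kernel defines $k$-linear exact functors

$$\Phi=q_*(K\otimes p^*-)\colon D(X)\to D(Y),\qquad \Psi=p_*(K\otimes q^*-)\colon D(Y)\to D(X).$$

An *l.c.i. zero-cycle* at $x$ is a finite subscheme supported at $x$ and cut out by a regular sequence. The main theorem is the following, with $S=\operatorname{Spec}k$.

**Theorem A** ([HLS09, Theorem 3.6]). *Let $\operatorname{char}k=0$. Let $X$ be projective, integral and Cohen–Macaulay, let $Y$ be proper, and let $K$ be admissible. Then $\Phi$ is fully faithful if and only if $K$ is strongly simple, that is:*

- **(S1)** *at every point $z\in X$ there is an l.c.i. zero-cycle $Z$ such that $\operatorname{Hom}^i(\Phi\mathcal O_Z,\Phi k(x))=0$ unless $x=z$ and $0\le i\le\dim X$;*
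- **(S2)** *$\operatorname{End}(\Phi k(x))=k$ for every point $x\in X$.*

### Previous proofs

The smooth case is due to Bondal and Orlov [BO95], and the standard proof is Bridgeland's [Br99]. That proof was adapted to Gorenstein schemes in [HLS07] and to Cohen–Macaulay schemes in [HLS09]. Sancho de Salas [Sa07], following a suggestion of L. Alonso, removed the Cohen–Macaulay hypothesis by using Koszul complexes. His proof is otherwise that of [HLS09]. The versions for smooth Deligne–Mumford stacks use Hilbert schemes [LP19] or the stack of coherent sheaves [HP24].

### What is new

The table lists the ingredients of the proof in [HLS09, Sa07] and what replaces each of them here.

| Earlier proof | This proof |
|---|---|
| A kernel for the right adjoint, obtained from relative duality and relative finiteness conditions | The formula $\mathbb D\Psi\mathbb D$ (Lemma 2) |
| A support criterion, proved with spectral sequences and codimension bounds for depth loci | Nakayama's lemma (Lemma 1) |
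| The convolution kernel on $X\times X$, its flatness, its schematic support and its dual | One vector bundle on $X$ |
| The Hilbert scheme, the identification of a Kodaira–Spencer map, and generic smoothness | The trace of an endomorphism of that bundle |

We prove a sharper statement. A *Koszul complex at $z$* is the Koszul complex of a system of parameters of $\mathcal O_{X,z}$, pushed forward to $X$. It is a perfect complex supported at $z$.

**Theorem B.** *Let $k$ have any characteristic. Let $X$ be projective and connected, let $Y$ be proper, and let $K$ be admissible. Assume:*

- **(O)** *at every point $z\in X$ there is a Koszul complex $P_z$ such that $\operatorname{Hom}^i(\Phi P_z,\Phi k(x))=0$ unless $x=z$ and $0\le i\le\dim\mathcal O_{X,z}$.*

*Then $r=\dim\operatorname{Hom}(\Phi\mathcal O_X,\Phi k(x))$ is independent of $x$, and the following hold.*

**(a)** *$\Phi$ is fully faithful if and only if $r=1$.*

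**(b)** *Suppose $\operatorname{End}(\Phi k(x))=k$ for one point $x$ at which $\mathcal O_{X,x}$ is reduced. Then $r=1$, or $\operatorname{char}k$ is a prime dividing $r$.*

**Theorem B implies Theorem A.** On a Cohen–Macaulay scheme, the Koszul complexes are exactly the structure sheaves of the l.c.i. zero-cycles. So (S1) is (O), and (a) and (b) give sufficiency. Conversely, if $\Phi$ is fully faithful, the groups in (S1) and (S2) can be computed on $X$. There (S2) is clear, and (S1) follows from the Koszul resolution. ∎

To my knowledge, part (b) and its proof are new. The outer strategy is that of [BO95, Br99]: compose $\Phi$ with an adjoint, apply the result to skyscrapers, and examine a tangent vector. The trace is a form of the classical centre of mass of a family of zero-cycles. Lemma 2 follows the familiar formula $f^!=\mathbb Df^*\mathbb D$. For adjoints defined only on perfect complexes, compare [Ba09].

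Sections 2 and 3 contain the whole proof. Section 4 treats the other principal results of [HLS09]. No result of that paper is used.

### Standard facts

Besides the projection formula and flat base change, we use two textbook facts.

**Duality** [Ha66, Chapters V and VII]. Every scheme $V$ has a canonical dualizing complex $\omega_V$. The functor $\mathbb D=\mathcal Hom(-,\omega_V)$ preserves $D(V)$ and satisfies $\mathbb D^2\cong\mathrm{id}$ there. For a proper morphism $g$ we have $g_*\mathbb D\cong\mathbb Dg_*$ on bounded above complexes with coherent cohomology.

**Minimal resolutions.** For $E\in D(V)$, the minimal free resolution of the stalk $E_x$ has rank

$$\dim\operatorname{Hom}^i(E,k(x))=\dim H^{-i}(E\otimes k(x))$$

in degree $-i$. Hence $E$ is zero, perfect, or a vector bundle if, at every point, these numbers vanish for all $i$, for almost all $i$, or for all $i\ne0$, respectively.

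## 2. Three lemmas

In this section $S$ is arbitrary and $K$ is admissible.

**Lemma 1.** *Let $P$ be a Koszul complex at $x$, and put $d=\dim\mathcal O_{X,x}$. Let $N\in D(X)$ have $N_x\neq0$, and let $a$ and $b$ be the lowest and highest degrees in which $N_x$ has cohomology. Then $\operatorname{Hom}^{b+d}(P,N)\ne0$. If the cohomology of $N_x$ has finite length, then also $\operatorname{Hom}^a(P,N)\neq0$.*

*Proof.* Let $f_1,\dots,f_d$ be the parameters. The complex $\operatorname{RHom}(P,N)$ is obtained from $N_x$ by the $d$ successive operations

$$M\longmapsto\operatorname{Cone}(f_j\colon M\to M)[-1].$$

By Nakayama's lemma, $f_j$ is not surjective on a nonzero finitely generated module. So each operation raises the highest degree by one. Also, $f_j$ is not injective on a nonzero module of finite length. So in the finite length case each operation preserves the lowest degree, and the cohomology still has finite length. ∎

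**Lemma 2.** *The functor $H=\mathbb D\Psi\mathbb D$ is right adjoint to $\Phi$. Put $T=H\Phi$. There is a functor $L\colon\operatorname{Perf}(X)\to\operatorname{Perf}(X)$ with $k$-linear isomorphisms*

$$\operatorname{Hom}(LP,F)\cong\operatorname{Hom}(\Phi P,\Phi F)\cong\operatorname{Hom}(P,TF),\tag{1}$$

*natural in $P\in\operatorname{Perf}(X)$ and $F\in D(X)$.*

*Proof.* For $F\in D(X)$ and $G\in D(Y)$, put $C=p^*F\otimes K\otimes q^*G$. The projection formula gives $q_*C=\Phi F\otimes G$ and $p_*C=F\otimes\Psi G$. By duality for $q$ and $p$,

$$\operatorname{Hom}(\Phi F,\mathbb DG)=\operatorname{Hom}(q_*C,\omega_Y)\cong\operatorname{Hom}(C,\omega_{X\times_SY})\cong\operatorname{Hom}(p_*C,\omega_X)=\operatorname{Hom}(F,\mathbb D\Psi G).$$

Replacing $G$ by $\mathbb DG$ proves the adjunction.

Computing the cohomology of $C$ in two ways gives

$$R\Gamma(Y,\Phi F\otimes G)\cong R\Gamma(X,F\otimes\Psi G).\tag{2}$$

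If $F$ is perfect and $G=k(y)$, the right side is bounded. So $\Phi$ preserves perfect complexes, and by symmetry so does $\Psi$. Define $LP=\big(\Psi((\Phi P)^\vee)\big)^\vee$, where $(-)^\vee=\mathcal Hom(-,\mathcal O)$. Taking $H^0$ of (2) with $G=(\Phi P)^\vee$ gives the first isomorphism in (1). The second is the adjunction. ∎

Write $\eta\colon\mathrm{id}\to T$ for the unit of the adjunction.

**Lemma 3.** *$\Phi$ is fully faithful if and only if $Tk(x)\cong k(x)$ for every point $x$.*

*Proof.* Full faithfulness means that $\eta$ is an isomorphism, so the condition is necessary.

Conversely, suppose $Tk(x)\cong k(x)$ for all $x$. Then $\Phi k(x)\ne0$. The map $\eta_{k(x)}$ is adjoint to the identity of $\Phi k(x)$, so it is nonzero, and hence an isomorphism.

For $P$ perfect, consider the map

$$\Phi\colon\operatorname{Hom}(P,F)\to\operatorname{Hom}(\Phi P,\Phi F).\tag{3}$$

Under the second isomorphism in (1), it is composition with $\eta_F$. Under the first, it is composition with a morphism $e_P\colon LP\to P$, by Yoneda's lemma.

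The description by $\eta$ shows that (3) is bijective when $F$ is a shift of a skyscraper. So the cone of $e_P$ has no nonzero map to any $k(x)[i]$, and is zero. Hence (3) is bijective for all $F$. The cone of $\eta_F$ therefore receives no nonzero map from a perfect complex, and is zero by Lemma 1. ∎

## 3. Proof of Theorem B

### Step 1. A vector bundle of rank $r$

By (O) and adjunction, $\operatorname{Hom}^i(P_z,Tk(x))=0$ unless $z=x$ and $0\le i\le\dim\mathcal O_{X,x}$. Lemma 1 at the points $z\ne x$ shows that $Tk(x)$ vanishes away from $x$, so its cohomology has finite length. If $Tk(x)\neq0$, Lemma 1 at $x$ gives $b\le0$ and $a\ge0$.

Thus $Tk(x)$ is a sheaf of finite length supported at $x$. By induction on length, $T$ restricts to an exact endofunctor of the category of such sheaves.

Let $P$ be a line bundle. By (1),

$$\operatorname{Hom}^i(LP,k(x))\cong H^i(X,P^\vee\otimes Tk(x)).$$

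This vanishes for $i\ne0$, so $LP$ is a vector bundle. Its rank at $x$ is

$$\operatorname{length}Tk(x)=\dim\operatorname{Hom}(\Phi\mathcal O_X,\Phi k(x))=r.$$

Since $X$ is connected, $r$ is independent of $x$. Part (a) now follows from Lemma 3.

### Step 2. The trace formula

Put $E=L\mathcal O_X$. Embed $X$ in a projective space and let $s,t\colon\mathcal O_X(-1)\to\mathcal O_X$ be linear forms. Put $U=\{t\ne0\}$ and $f=s/t\in\mathcal O(U)$.

Let $Z=\operatorname{Spec}A\subset U$ be a finite subscheme supported at one point. By (1),

$$V_Z:=\Gamma(T\mathcal O_Z)\cong\operatorname{Hom}(E,\mathcal O_Z).\tag{4}$$

There are two actions on $V_Z$, which must be kept apart.

- An element $\alpha\in A=\operatorname{End}(\mathcal O_Z)$ acts by $T(\alpha)$. By naturality of (4), this makes $V_Z$ the free $A$-module of rank $r$ dual to $E|_Z$.
- The function $f$ acts because $T\mathcal O_Z$ is an $\mathcal O_X$-module supported in $U$. Call this operator $m_f$. It is $A$-linear, since each $T(\alpha)$ is a map of $\mathcal O_X$-modules.

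**Claim.** *If $Z$ is supported at a point $x$ where $\mathcal O_{X,x}$ is reduced, then*

$$\operatorname{tr}_A(m_f)=r\,f|_Z.\tag{5}$$

*Proof.* For every $Z$ as above, composition with $t$ is a bijection

$$\operatorname{Hom}(\mathcal O_X,T\mathcal O_Z)\to\operatorname{Hom}(\mathcal O_X(-1),T\mathcal O_Z).$$

Take $Z$ to be a reduced point and apply (1). We find that the bundle map $L(t)\colon L(\mathcal O_X(-1))\to E$ is an isomorphism on each fibre over $U$. So we may define

$$\varphi=L(s)\circ L(t)^{-1}\in\operatorname{End}(E|_U).$$

Suppose $h\colon E\to\mathcal O_Z$ and $h\circ\varphi$ correspond to $v$ and $v'$ under (4). The equality $h\circ\varphi\circ L(t)=h\circ L(s)$ gives $v'\circ t=v\circ s$, that is, $v'=m_f(v)$. Thus $m_f$ is the transpose of $\varphi|_Z$, and

$$\operatorname{tr}_A(m_f)=(\operatorname{tr}\varphi)|_Z\qquad\text{for every }Z.$$

When $Z$ is a reduced point $z$, the operator $m_f-f(z)$ is nilpotent, because $Tk(z)$ is supported at $z$. Hence $(\operatorname{tr}\varphi)(z)=rf(z)$ at every point of $U$. The function $\operatorname{tr}\varphi-rf$ is therefore nilpotent, so it vanishes in the reduced ring $\mathcal O_{X,x}$. ∎

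### Step 3. Proof of (b)

Let $x$ be as in (b), and put $N=Tk(x)$. Then

$$\operatorname{Hom}(k(x),N)\cong\operatorname{End}(\Phi k(x))=k,$$

and this space is spanned by $\eta_{k(x)}$. In particular $r\ge1$.

Suppose $r\ge2$. Choose a subsheaf of $N$ of length two containing the image of $\eta_{k(x)}$. It is not $k(x)^{\oplus2}$, because $\operatorname{Hom}(k(x),N)$ is one-dimensional. So it is isomorphic to $\mathcal O_Z$ for a subscheme $Z\cong\operatorname{Spec}k[\varepsilon]$ at $x$, where $\varepsilon^2=0$. We get an exact sequence

$$0\to k(x)\xrightarrow{\ \iota\ }\mathcal O_Z\xrightarrow{\ \pi\ }k(x)\to0$$

and a factorization $\eta_{k(x)}=u\circ\iota$ with $u\colon\mathcal O_Z\to N$. We may take $\varepsilon=\iota\circ\pi$.

The map $\Phi\mathcal O_Z\to\Phi k(x)$ adjoint to $u$ is a left inverse of $\Phi(\iota)$. Applying $H$ to it splits the exact sequence of sheaves

$$0\to N\xrightarrow{T(\iota)}T\mathcal O_Z\xrightarrow{T(\pi)}N\to0.$$

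Let $W\subset V_Z$ be the space of sections of an $\mathcal O_X$-submodule complementary to $T(\iota)N$. The operator $T(\varepsilon)=T(\iota)T(\pi)$ maps $W$ isomorphically onto the sections of $T(\iota)N$. So $V_Z=W\oplus\varepsilon W$, and a $k$-basis of $W$ is a $k[\varepsilon]$-basis of $V_Z$.

Choose linear forms $s,t$ with $t(x)\ne0$ such that $f=s/t$ is not constant on $Z$. This is possible because the affine coordinates on $\{t\neq0\}$ generate the algebra $k[\varepsilon]$.

The operator $m_f$ preserves $W$, since $W$ comes from an $\mathcal O_X$-submodule. Its matrix in the basis above therefore has entries in $k$. By (5),

$$r\,f|_Z=\operatorname{tr}_{k[\varepsilon]}(m_f)\in k.$$

Since $f|_Z\notin k$, the positive integer $r$ is zero in $k$. This proves Theorem B, and with it Theorem A. ∎

**Remark.** Neither restriction in (b) can be dropped. Pushforward along $\operatorname{Spec}k[\varepsilon]\to\operatorname{Spec}k$ satisfies (O) and (S2), and has $r=2$. In characteristic $\ell>0$, pushforward along the relative Frobenius of a smooth projective variety satisfies (O) and (S2), and has $r=\ell^{\dim X}$. The second example is from [HLS07].

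## 4. The other principal results of [HLS09]

Nothing in this section is needed for Theorem A.

### 4.1. The criterion in arbitrary characteristic

**Theorem C** ([HLS09, Theorem 3.8]). *Let $X$ be projective, connected, equidimensional and Cohen–Macaulay, let $Y$ be proper, and let $K$ be admissible. Then $\Phi$ is fully faithful if and only if (S1) holds and some point $x$ satisfies one of the following:*

1. *$\dim\operatorname{Hom}(\Phi\mathcal O_X,\Phi k(x))=1$;*
2. *$\dim\operatorname{Hom}(\Phi\mathcal O_Z,\Phi k(x))=1$ for every l.c.i. zero-cycle $Z$ at $x$;*
3. *$1\le\dim\operatorname{End}(\Phi\mathcal O_Z)\le\operatorname{length}\mathcal O_Z$ for every l.c.i. zero-cycle $Z$ at $x$.*

*Proof.* Necessity is clear. For sufficiency, Theorem B(a) reduces us to showing $r=1$, which is condition 1.

By taking powers of a system of parameters, choose $Z$ whose ideal kills $N=Tk(x)$. Then $\operatorname{Hom}(\Phi\mathcal O_Z,\Phi k(x))\cong\operatorname{Hom}(\mathcal O_Z,N)$ has dimension $r$. This settles condition 2.

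Assume condition 3. Then $\Phi\mathcal O_Z\neq0$, so $\Phi k(x)\ne0$. Hence $\eta_{k(x)}$ is injective and $r\ge1$. By induction on length, $\eta_F$ is injective for every finite length sheaf $F$ supported at $x$.

Fix an embedding $k(x)\subset\mathcal O_Z$. The subsheaves $N$ and $\eta(\mathcal O_Z)$ of $T\mathcal O_Z$ are both killed by the ideal of $Z$. Their intersection has length one, because $\eta$ is injective on $\mathcal O_Z/k(x)$. So

$$\dim\operatorname{End}(\Phi\mathcal O_Z)=\dim\operatorname{Hom}(\mathcal O_Z,T\mathcal O_Z)\ge\operatorname{length}\mathcal O_Z+r-1,$$

which forces $r=1$. ∎

### 4.2. The fibrewise criterion

The next theorem is [HLS09, Proposition 2.15], without its hypothesis that $X\to S$ is locally projective. Guisado Villalgordo and Lank [GL26a] report that the original proof is incomplete. The proofs in [GLMP25, GL26a] cover more general Noetherian bases, and use the calculus of mates to show that units and counits are compatible with base change. We need no such compatibility, because Lemma 3 asks only for an abstract isomorphism of objects.

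**Theorem D.** *Let $X$ and $Y$ be proper and flat over $S$, and let $K$ be admissible. For a point $s\in S$, let $K_s$ be the derived restriction of $K$ to $X_s\times Y_s$, and let $\Phi_s$ be its integral functor. Then $\Phi$ is fully faithful (respectively, an equivalence) if and only if every $\Phi_s$ is.*

*Proof.* We first show that a fully faithful $\Phi$ is an equivalence if and only if $\Phi Hk(y)\cong k(y)$ for all points $y\in Y$. Necessity is clear. Conversely, the essential image of $\Phi$ is then a triangulated subcategory containing all skyscrapers, and hence all Koszul complexes. By full faithfulness and adjunction, the cone of a counit $\Phi HG\to G$ receives no nonzero map from this image. So the cone is zero by Lemma 1.

Write $j$ for the inclusions of the fibres over $s$. Flat base change and the projection formula give

$$j_*(K_s\otimes p_s^*F)\cong K\otimes p^*j_*F\qquad(F\in D(X_s)),$$

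and likewise for $q$. So $K_s$ is bounded and admissible, and we have $j_*\Phi_s\cong\Phi j_*$ and $j_*\Psi_s\cong\Psi j_*$. Since $\mathbb D$ commutes with $j_*$, also $j_*H_s\cong Hj_*$. For points $x\in X_s$ and $y\in Y_s$ we obtain

$$H\Phi k(x)\cong j_*H_s\Phi_sk(x),\qquad \Phi Hk(y)\cong j_*\Phi_sH_sk(y).$$

An object on a fibre is isomorphic to a given skyscraper if and only if its pushforward is, as one sees on cohomology sheaves. Lemma 3 and the first paragraph, applied to $\Phi$ and to each $\Phi_s$, finish the proof. ∎

### 4.3. Genus one fibrations

**Corollary E** ([HLS09, Proposition 2.16]). *Let $X\to S$ be proper and flat. Suppose its fibres $C$ are Gorenstein curves with trivial dualizing sheaf and $h^1(\mathcal O_C)=1$. Then the ideal $\mathcal I_\Delta$ of the relative diagonal is the kernel of an autoequivalence of $D(X)$.*

*Proof.* The sheaves $\mathcal O_{X\times_SX}$ and $\mathcal O_\Delta$ are flat over both factors, hence so is $\mathcal I_\Delta$. It is therefore admissible, and it restricts to the ideal of the diagonal on each fibre. By Theorem D we may assume $S=\operatorname{Spec}k$ and $X=C$.

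Now $\omega_C=\mathcal O_C[1]$, $h^0(\mathcal O_C)=1$ and $\Psi=\Phi$. Moreover $\Phi F[1]$ is the cone of the evaluation map $R\Gamma(F)\otimes\mathcal O_C\to F$. So $\Phi k(x)$ is the ideal sheaf $\mathcal I_x$, and $R\Gamma(\mathcal I_x)=k[-1]$.

Dualizing $\mathcal I_x\to\mathcal O_C\to k(x)$ and using $\mathbb Dk(x)\cong k(x)$ gives $\mathbb D\mathcal I_x=J[1]$, where $J$ is a sheaf fitting into an exact sequence

$$0\to\mathcal O_C\to J\to k(x)\to0.$$

By duality $R\Gamma(J)=k$, so the evaluation map of $J$ is this inclusion of $\mathcal O_C$. Hence $\Phi\mathbb D\Phi k(x)\cong\Phi J[1]\cong k(x)$. Since $H=\mathbb D\Phi\mathbb D$, both $H\Phi$ and $\Phi H$ fix every skyscraper. Lemma 3 and the first paragraph of the proof of Theorem D show that $\Phi$ is an equivalence. ∎

### 4.4. Fourier–Mukai partners

The last statement contains [HLS09, Theorem 4.4]. I claim no priority for it: see [GL26b] for the Gorenstein property and [Kr26] for dimension. The proof uses the invariance of Serre duality under equivalences, as in [Ba11].

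We need three more standard facts. The highest nonzero cohomology of $(\omega_Y)_y$ is in degree $-\operatorname{depth}\mathcal O_{Y,y}$. A scheme is Gorenstein exactly when its dualizing complex is perfect. The Cohen–Macaulay locus of a scheme is open and dense.

**Theorem F.** *Let $X$ and $Y$ be projective, and let $\Phi\colon D(X)\to D(Y)$ be a $k$-linear exact equivalence. If $X$ is Cohen–Macaulay of pure dimension $m$, then so is $Y$. If $X$ is Gorenstein, then so is $Y$.*

*Proof.* An object $P$ is perfect exactly when, for each $F$, the groups $\operatorname{Hom}^i(P,F)$ vanish for almost all $i$. So $\Phi$ and its inverse preserve perfect complexes. For perfect $P$, duality says that $P\otimes\omega_X$ represents the functor $\operatorname{Hom}(P,-)^*$. Hence

$$\Phi(P\otimes\omega_X)\cong\Phi P\otimes\omega_Y.\tag{6}$$

Taking $P=\Phi^{-1}\mathcal O_Y$ proves the Gorenstein assertion.

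Now let $X$ be Cohen–Macaulay of pure dimension $m$. Fix a point $y\in Y$, and let $\operatorname{top}G$ be the highest degree in which $G_y$ has cohomology. Lemma 1, applied to $\Phi^{-1}k(y)$, gives an l.c.i. zero-cycle $Z$ at some point $x$ with $(\Phi\mathcal O_Z)_y\ne0$.

Every nonzero finite length sheaf $F$ supported at $x$ surjects onto $k(x)$. Induction on length therefore gives $\operatorname{top}\Phi F=\operatorname{top}\Phi k(x)$. Call this number $b$. It is finite by the choice of $Z$.

Since $\omega_X[-m]$ is a maximal Cohen–Macaulay sheaf, $\mathcal O_Z\otimes\omega_X\cong F[m]$ for one such $F$. By Nakayama's lemma, $\operatorname{top}$ is additive on tensor products. So (6) with $P=\mathcal O_Z$ gives

$$b-m=b-\operatorname{depth}\mathcal O_{Y,y}.$$

Thus $Y$ has depth $m$ at every point. Each irreducible component contains a Cohen–Macaulay point lying on no other component, so it has dimension $m$. Depth and dimension therefore both equal $m$ at every point. ∎
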